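\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\SI}{\operatorname{SI}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\dv}{\underline d}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Saturated orbit semigroups by one dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short, elementary proof of Chindris's theorem that saturation of all orbit semigroups characterizes the Dynkin and Euclidean quivers. The proof works in every characteristic.
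\end{abstract}
\maketitle

\section{Introduction}

A connected quiver has finite or tame representation type exactly when its underlying graph is a Dynkin or Euclidean diagram, by the work of Gabriel \cite{Ga}, Nazarova \cite{Na}, and Donovan and Freislich \cite{DF}. All other connected quivers are called \emph{wild}. Invariant theory detects this division. Skowro\'nski and Weyman \cite{SW} found it in the algebras of semi-invariants, and Chindris \cite{Ch} found it in the orbit semigroups.

The \emph{orbit semigroup} of a representation $W\in\Rep(Q,\beta)$ is
$$
S(W)=\{\sigma\in\ZZ^{Q_0}\mid f(W)\neq0\text{ for some }f\in\SI(Q,\beta)_\sigma\}.
$$
It is \emph{saturated} if, for $\sigma\in\ZZ^{Q_0}$ and $n\geq1$, the condition $n\sigma\in S(W)$ implies $\sigma\in S(W)$. Our ground field $k$ is algebraically closed, of any characteristic. We prove the following theorem, which in characteristic zero is the main result of \cite{Ch}.

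\begin{theorem}\label{main-thm}
For a finite, connected quiver $Q$ without oriented cycles, the following two conditions are equivalent:
\begin{enumerate}
\item $Q$ is Dynkin or Euclidean;
\item $S(W)$ is saturated for all dimension vectors $\beta$ and all $W\in\Rep(Q,\beta)$.
\end{enumerate}
\end{theorem}

In \cite{Ch}, the implication $(1)\Rightarrow(2)$ is deduced from the spanning theorem of Derksen and Weyman \cite{DW} and from Schofield's theorem \cite{S2} on canonical decompositions. Chindris and Kline \cite{CK} extend that method to tame algebras. For the converse, \cite{Ch} reduces to seven quivers by reflection functors and shrinking. Six of these are then reduced to the three-arrow Kronecker quiver, one at a time, by exceptional sequences and perpendicular categories.

The proof below uses none of these tools. It also needs no Ext groups and no classification of representations. Apart from basic dimension theory of varieties, we quote only three standard facts about Dynkin and Euclidean graphs. One dimension count, Lemma \ref{count-lemma}, serves both implications. In the Dynkin and Euclidean case it produces the required semi-invariant. In the wild case it produces a Schur representation $E$ of a Euclidean subquiver, and we obtain a non-saturated semigroup by tensoring $E$ with three skew-symmetric matrices.

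Several ideas come from earlier work. The count is in the style of Schofield \cite[Section 3]{S2}. Belmans, Damiolini, Franzen, Hoskins, Makarova and Tajakka already used dimension counts to construct non-vanishing semi-invariants. The implication $(1)\Rightarrow(2)$ follows from their global generation bound \cite[Theorem B]{BD}, and Section \ref{general-sec} is a short form of their method for semi-definite Tits forms. The skew-symmetric example is the one used in \cite{Ch}. Kronecker quivers are obtained from a Euclidean subquiver and an adjacent vertex in \cite[Section 3]{DHKK} and \cite[Section 3]{LW}, and the resulting functor is an instance of Ringel's simplification \cite{Ri}.

Our contribution is to remove the theory around these ideas. The same count supplies $E$, in place of the representation theory of Euclidean quivers. Pulling back a polynomial replaces perpendicular categories. A cancellation of monomials in the example replaces the spanning theorem.

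Section \ref{background-sec} fixes notation and proves two elementary lemmas on weights. Section \ref{general-sec} contains the count and treats Dynkin and Euclidean quivers. The reduction to Kronecker quivers is set up in Section \ref{reduction-sec}, and Section \ref{wild-sec} finishes the proof.

\section{Background from quiver invariant theory}\label{background-sec}

All quivers $Q=(Q_0,Q_1,t,h)$ are finite and have no oriented cycles. All representations are finite dimensional. We write $\dv_W$ for the dimension vector of $W$ and $e_x$ for the unit vector at a vertex $x$. The Euler form and the Tits form on $\ZZ^{Q_0}$ are
$$
\langle\alpha,\beta\rangle=\sum_{x\in Q_0}\alpha(x)\beta(x)-\sum_{a\in Q_1}\alpha(ta)\beta(ha),
\qquad q(\alpha)=\langle\alpha,\alpha\rangle .
$$
The three facts about graphs that we quote are the following (see, for example, \cite[Section 4]{Kr}).
\begin{itemize}
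\item[(G1)] If $Q$ is Dynkin or Euclidean, then $q\geq0$.
\item[(G2)] If $Q$ is Euclidean, there is a vector $\delta$ of positive integers such that $\langle\delta,\cdot\rangle=-\langle\cdot,\delta\rangle$, and every zero of $q$ is a multiple of $\delta$.
\item[(G3)] A connected quiver which is not Dynkin has a Euclidean subquiver.
\end{itemize}

\subsection{Semi-invariants}
The group $\GL(\beta)=\prod_x\GL(\beta(x))$ acts on
$$\Rep(Q,\beta)=\bigoplus_{a\in Q_1}\Hom_k(k^{\beta(ta)},k^{\beta(ha)})$$
by $(g\cdot W)(a)=g(ha)W(a)g(ta)^{-1}$. For a weight $\sigma\in\ZZ^{Q_0}$, the space $\SI(Q,\beta)_\sigma$ consists of the polynomials $f$ on $\Rep(Q,\beta)$ with
$$
f(g\cdot W)=\prod_{x\in Q_0}\det g(x)^{-\sigma(x)}\,f(W)\qquad\text{for all }g\text{ and }W.
$$
We write $\sigma=\langle\alpha,\cdot\rangle$ if $\sigma(x)=\langle\alpha,e_x\rangle$ for all $x$. Each weight has this form for a unique $\alpha\in\ZZ^{Q_0}$, because the Euler form is unitriangular for a suitable order of the vertices.

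For $V\in\Rep(Q,\alpha)$ and $W\in\Rep(Q,\beta)$, the space $\Hom_Q(V,W)$ is the kernel of
$$
\begin{aligned}
d^V_W:\bigoplus_{x\in Q_0}\Hom_k(V(x),W(x))&\to\bigoplus_{a\in Q_1}\Hom_k(V(ta),W(ha)),\\
\varphi&\mapsto\big(\varphi(ha)V(a)-W(a)\varphi(ta)\big)_{a}.
\end{aligned}
$$
If $\langle\alpha,\beta\rangle=0$, this is a square matrix. Letting $g\in\GL(\beta)$ act on its source and target by composition, we have $d^V_{g\cdot W}=g\,d^V_W\,g^{-1}$. Hence Schofield's determinant $W\mapsto\det d^V_W$ \cite{S1} is a semi-invariant of weight $\langle\alpha,\cdot\rangle$, and so
\begin{equation}\label{det-eq}
\langle\alpha,\beta\rangle=0\ \text{ and }\ \Hom_Q(V,W)=0\quad\Longrightarrow\quad\langle\alpha,\cdot\rangle\in S(W).
\end{equation}

\begin{remark}\label{subquiver-rmk}
Let $Q'$ be a subquiver of $Q$, not necessarily full, and extend $W\in\Rep(Q',\beta)$ to $Q$ by zero. As $\Rep(Q',\beta)$ is a direct summand of the $\GL(\beta)$-module $\Rep(Q,\beta)$, semi-invariants can be restricted to it and pulled back from it. So the orbit semigroup of $W$ over $Q$ is the preimage of the one over $Q'$ under the projection $\ZZ^{Q_0}\to\ZZ^{Q'_0}$. Also, reversing all arrows and transposing all matrices replaces $S(W)$ by $-S(W)$.
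\end{remark}

\subsection{Semi-stability}
Given $\alpha\in\ZZ^{Q_0}$, we call $W$ \emph{$\alpha$-semi-stable} if $\langle\alpha,\dv_W\rangle=0$ and $\langle\alpha,\dv_{W'}\rangle\leq0$ for all subrepresentations $W'\subseteq W$. The next two lemmas are known (see \cite{Ki} and \cite[Section 2]{BD}, respectively).

\begin{lemma}\label{king-lemma}
If $\langle n\alpha,\cdot\rangle\in S(W)$ for some $n\geq1$, then $W$ is $\alpha$-semi-stable.
\end{lemma}

\begin{proof}
Take $f$ of weight $\langle n\alpha,\cdot\rangle$ with $f(W)\neq0$. Given $W'\subseteq W$, let $g_s$ act by $s\in k^*$ on each $W'(x)$ and by $1$ on a fixed complement. The entries of $g_s\cdot W$ are polynomials in $s$, and hence so is $f(g_s\cdot W)=s^{-n\langle\alpha,\dv_{W'}\rangle}f(W)$. Thus $\langle\alpha,\dv_{W'}\rangle\leq0$. For $W'=W$ we have $g_s\cdot W=W$, which forces equality.
\end{proof}

\begin{lemma}\label{positive-lemma}
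If $W$ is $\alpha$-semi-stable and $W(x)\neq0$ for all $x$, then $\alpha$ is a dimension vector.
\end{lemma}

\begin{proof}
Otherwise, choose $x$ with $\alpha(x)<0$ such that $\alpha(y)\geq0$ for all other vertices $y$ having a path to $x$. Fix a linear form $\ell\neq0$ on $W(x)$. Define a subrepresentation $K\subseteq W$ by
$$
K(y)=\{w\in W(y)\mid \ell(W(p)w)=0\text{ for all paths }p\text{ from }y\text{ to }x\},
$$
and let $\gamma=\dv_{W/K}$. The number $\langle e_y,\gamma\rangle=\gamma(y)-\sum_{ta=y}\gamma(ha)$ is $1$ if $y=x$, and $0$ if $y$ has no path to $x$. For the remaining $y$ it is at most $0$, since $(W/K)(y)$ embeds in $\bigoplus_{ta=y}(W/K)(ha)$. Therefore $\langle\alpha,\gamma\rangle\leq\alpha(x)<0$. This gives $\langle\alpha,\dv_K\rangle>0$, a contradiction.
\end{proof}

\section{Quotients of general representations}\label{general-sec}

A property holds for \emph{general} $V\in\Rep(Q,\alpha)$ if the set where it fails is not dense. Since $\Rep(Q,\alpha)$ is irreducible, a finite union of non-dense subsets is not dense.

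\begin{lemma}\label{count-lemma}
Let $\alpha$ and $\gamma\neq0$ be dimension vectors.
\begin{enumerate}
\item If the representations with a quotient of dimension vector $\gamma$ are dense in $\Rep(Q,\alpha)$, then $\langle\alpha-\gamma,\gamma\rangle\geq0$.
\item If the representations with a quotient isomorphic to one fixed $W\in\Rep(Q,\gamma)$ are dense in $\Rep(Q,\alpha)$, then $\langle\alpha,\gamma\rangle\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z\subseteq\Rep(Q,\gamma)$ be the whole space in case (1), and the orbit of $W$ in case (2). Put $\kappa=\alpha-\gamma\geq0$ and write $k^{\alpha(x)}=k^{\kappa(x)}\oplus k^{\gamma(x)}$. Let $P\subseteq\GL(\alpha)$ be the block upper triangular subgroup. Let $Y\subseteq\Rep(Q,\alpha)$ consist of the block upper triangular representations whose lower right part lies in $Z$.

By assumption, the action map $\GL(\alpha)\times Y\to\Rep(Q,\alpha)$ is dominant. Its fibre through $(g,V)$ contains $(gp^{-1},p\cdot V)$ for all $p\in P$. Hence $\codim Y\leq\codim P$, that is,
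$$
\codim Z+\sum_{a\in Q_1}\kappa(ta)\gamma(ha)\leq\sum_{x\in Q_0}\kappa(x)\gamma(x).
$$
So $\langle\alpha-\gamma,\gamma\rangle\geq\codim Z$, which proves (1). In case (2), the scalars fix $W$, so $\codim Z\geq\dim\Rep(Q,\gamma)-\dim\GL(\gamma)+1=1-\langle\gamma,\gamma\rangle$.
\end{proof}

\begin{lemma}\label{hom-lemma}
Assume that $q\geq0$. If $\alpha$ is a dimension vector and $W$ is $\alpha$-semi-stable, then $\Hom_Q(V,W)=0$ for general $V\in\Rep(Q,\alpha)$.
\end{lemma}

\begin{proof}
We use induction on the total dimension of $W$, the case $W=0$ being trivial. If some subrepresentation $0\neq W'\subsetneq W$ has $\langle\alpha,\dv_{W'}\rangle=0$, then $W'$ and $W/W'$ are $\alpha$-semi-stable. A general $V$ has no non-zero morphism to either of them, and hence none to $W$.

Otherwise, the dimension vector $\gamma$ of each non-zero proper subrepresentation satisfies $\langle\alpha-\gamma,\gamma\rangle=\langle\alpha,\gamma\rangle-q(\gamma)<0$. By Lemma \ref{count-lemma}(1), a general $V$ has no quotient of any of these finitely many dimension vectors. By Lemma \ref{count-lemma}(2), it has no quotient isomorphic to $W$. So every morphism $V\to W$ has zero image.
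\end{proof}

\begin{proposition}\label{tame-prop}
If $Q$ is Dynkin or Euclidean, then every orbit semigroup $S(W)$ is saturated.
\end{proposition}

\begin{proof}
By Remark \ref{subquiver-rmk}, we may replace $Q$ by the full subquiver on the support of $W$. There $q\geq0$ by (G1). Let $\sigma=\langle\alpha,\cdot\rangle$ and suppose that $n\sigma\in S(W)$ with $n\geq1$. By Lemmas \ref{king-lemma} and \ref{positive-lemma}, $W$ is $\alpha$-semi-stable and $\alpha$ is a dimension vector. Lemma \ref{hom-lemma} and \eqref{det-eq} give $\sigma\in S(W)$.
\end{proof}

\section{Schur representations and Kronecker quivers}\label{reduction-sec}

A representation $E$ is \emph{Schur} if $\End_Q(E)=k$. The following lemma is a special case of the classical description of preprojective representations \cite{DR}. We derive it directly from the count.

\begin{lemma}\label{schur-lemma}
Let $Q$ be Euclidean, let $z$ be a sink, and put $\varepsilon=3\delta+e_z$. Then $q(\varepsilon)=1$, and there is a Schur representation of dimension vector $\varepsilon$.
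\end{lemma}

\begin{proof}
By (G2), $q(\varepsilon)=q(e_z)=1$. Suppose that every $E\in\Rep(Q,\varepsilon)$ has a non-scalar endomorphism. After subtracting an eigenvalue, its image and cokernel are non-zero quotients of $E$, with dimension vectors $\gamma$ and $\gamma'$ adding up to $\varepsilon$. One of the finitely many pairs $(\gamma,\gamma')$ occurs for a dense set of $E$. For this pair, Lemma \ref{count-lemma}(1) gives $\langle\gamma',\gamma\rangle\geq0$ and $\langle\gamma,\gamma'\rangle\geq0$. Hence $q(\gamma)+q(\gamma')\leq q(\varepsilon)=1$.

By (G1) and symmetry, we may assume that $q(\gamma)=0$, so that $\gamma=r\delta$ with $r>0$. Then
$$
\langle\gamma,\gamma'\rangle=r\langle\delta,e_z\rangle=-r\langle e_z,\delta\rangle=-r\delta(z)<0,
$$
a contradiction.
\end{proof}

Let $\theta(m)$ be the quiver with vertices $1,2$ and arrows $a_1,\dots,a_m:1\to2$. Suppose that $Q$ is obtained from a quiver $Q'$ by adding one vertex $x$ and one arrow $c:x\to y$, with $y\in Q'_0$. Let $E\in\Rep(Q',\varepsilon)$ be a Schur representation with $q(\varepsilon)=1$, and let $u_1,\dots,u_m$ be a basis of $E(y)$. For $M\in\Rep(\theta(m),\mu)$, define a representation $\widehat M$ of $Q$ by
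$$
\widehat M|_{Q'}=E\otimes_k M(2),\qquad \widehat M(x)=M(1),\qquad
\widehat M(c)w=\sum_{r=1}^m u_r\otimes M(a_r)w.
$$
Using the tensor product bases, we view $\widehat M$ as a point of $\Rep(Q,\widehat\mu)$, where $\widehat\mu=\mu(1)e_x+\mu(2)\varepsilon$.

\begin{proposition}\label{transfer-prop}
Let $V\in\Rep(\theta(m),\alpha)$ and $W\in\Rep(\theta(m),\beta)$.
\begin{enumerate}
\item $\langle\widehat\alpha,\widehat\beta\rangle=\langle\alpha,\beta\rangle$.
\item If $\Hom_{\theta(m)}(V,W)=0$, then $\Hom_Q(\widehat V,\widehat W)=0$.
\item If $\langle\widehat\alpha,\cdot\rangle\in S(\widehat W)$, then $\langle\alpha,\cdot\rangle\in S(W)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We have $q(e_x)=q(\varepsilon)=1$, $\langle e_x,\varepsilon\rangle=-m$ and $\langle\varepsilon,e_x\rangle=0$.

(2) Let $\varphi:\widehat V\to\widehat W$ be a morphism. Since $E$ is Schur, $\varphi|_{Q'}=\id_E\otimes\psi$ for a linear map $\psi:V(2)\to W(2)$. Compatibility with $c$ says that $\psi V(a_r)=W(a_r)\varphi(x)$ for all $r$. So $(\varphi(x),\psi)$ is a morphism $V\to W$, and therefore zero.

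(3) Let $f\in\SI(Q,\widehat\beta)_{\langle\widehat\alpha,\cdot\rangle}$ with $f(\widehat W)\neq0$. Acting on $M\in\Rep(\theta(m),\beta)$ by $(g_1,g_2)$ amounts to acting on $\widehat M$ by $g_1$ at $x$ and by $\id\otimes g_2$ on $Q'$. This multiplies $f(\widehat M)$ by
$$
(\det g_1)^{-\langle\widehat\alpha,e_x\rangle}(\det g_2)^{-\langle\widehat\alpha,\varepsilon\rangle}
=(\det g_1)^{-\langle\alpha,e_1\rangle}(\det g_2)^{-\langle\alpha,e_2\rangle}.
$$
So the polynomial $M\mapsto f(\widehat M)$ is a semi-invariant of weight $\langle\alpha,\cdot\rangle$ which is non-zero at $W$.
\end{proof}

\section{Wild quivers}\label{wild-sec}

We begin by checking the example from \cite[Section 5]{Ch} by hand. The commutator computation in part (b) is familiar from the study of non-commutative rank (see \cite{DM} for that setting).

\begin{example}[Skew-symmetric matrices]\label{skew-ex}
Let $m\geq3$, $\alpha=(1,m-1)$ and $\beta=(3,3)$. On $\theta(m)$ we have $\langle\alpha,\cdot\rangle=(1,-1)$ and $\langle\alpha,\beta\rangle=0$. Define $W\in\Rep(\theta(m),\beta)$ by
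$$
\sum_{r=1}^m t_rW(a_r)=\begin{pmatrix}0&t_3&-t_2\\-t_3&0&t_1\\t_2&-t_1&0\end{pmatrix}.
$$

(a) \emph{The weight $\langle\alpha,\cdot\rangle$ is not in $S(W)$.} A semi-invariant of this weight is a polynomial $f$ in a tuple $A=(A_1,\dots,A_m)$ of $3\times3$ matrices, with $f(gAh)=\det g\,\det h\,f(A)$ for $g,h\in\GL(3)$. Taking $g$ and $h$ diagonal shows that every monomial of $f$ has the form
$$
N=\prod_{i=1}^3(A_{r_i})_{i,\pi(i)}
$$
for a permutation $\pi$. The substitution $(A_r)_{i,j}\mapsto(A_r)_{\pi(i),\pi^{-1}(j)}$ permutes the rows and the columns with the same sign, so it fixes $f$. It takes $N$ to its transpose $N^T=\prod_i(A_{r_i})_{\pi(i),i}$. Hence $N$ and $N^T$ have the same coefficient in $f$.

If $\pi$ has a fixed point, then $N(W)=0$. Otherwise $\pi$ is a $3$-cycle, so $N^T\neq N$, and $N^T(W)=-N(W)$ by skew-symmetry. These terms cancel in pairs, and $f(W)=0$.

(b) \emph{For each $n\geq2$ there is $V\in\Rep(\theta(m),n\alpha)$ with $\Hom_{\theta(m)}(V,W)=0$.} Let $T_1$ be a diagonal $n\times n$ matrix with distinct diagonal entries, and let $T_2$ be the permutation matrix of an $n$-cycle. Then $T_1T_2-T_2T_1$ has exactly one non-zero entry in each row and column, so it is invertible. Put
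$$
V(1)=k^n,\qquad V(2)=(k^n)^m/\{(T_1v,T_2v,v,0,\dots,0)\mid v\in k^n\},
$$
and let $V(a_r)$ be induced by the inclusion of the $r$-th summand. A morphism $\varphi:V\to W$ is determined by the $3\times n$ matrix $X=\varphi(1)$, and
$$W(a_1)XT_1+W(a_2)XT_2+W(a_3)X=0.$$
In terms of the rows $X_1,X_2,X_3$ of $X$, this reads
$$
X_2=X_3T_2,\qquad X_1=X_3T_1,\qquad X_1T_2=X_2T_1.
$$
Thus $X_3(T_1T_2-T_2T_1)=0$. So $X_3=0$, and then $X=0$.
\end{example}

\begin{proposition}\label{wild-prop}
Let $Q$ be connected and neither Dynkin nor Euclidean. Then there are a representation $U$ and a weight $\sigma$ such that $\sigma\notin S(U)$, but $n\sigma\in S(U)$ for all $n\geq2$.
\end{proposition}

\begin{proof}
If $Q$ has at most two vertices, then $Q=\theta(m)$ with $m\geq3$, and we apply Example \ref{skew-ex} and \eqref{det-eq}.

Otherwise, $Q$ has a Euclidean subquiver $Q'$ which omits a vertex. Indeed, if $Q$ has two parallel arrows, take these. If not, take a shortest cycle of the underlying graph or, when $Q$ is a tree, any subquiver given by (G3). In these last two cases $Q'$ is full and different from $Q$, so it omits a vertex.

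As $Q$ is connected, some arrow $c$ joins a vertex $x\notin Q'_0$ and a vertex $y\in Q'_0$. By Remark \ref{subquiver-rmk}, we may assume that $Q$ consists of $Q'$, $x$ and $c$ only, and that $c$ points from $x$ to $y$. Lemma \ref{schur-lemma} gives a Schur representation $E\in\Rep(Q',\varepsilon)$ with $q(\varepsilon)=1$ and $m=\varepsilon(y)\geq3$.

Take $W$ and $\alpha$ from Example \ref{skew-ex}, and put $U=\widehat W$ and $\sigma=\langle\widehat\alpha,\cdot\rangle$. By part (a) and Proposition \ref{transfer-prop}(3), $\sigma\notin S(U)$. By part (b), Proposition \ref{transfer-prop}(1),(2) and \eqref{det-eq}, $n\sigma\in S(U)$ for all $n\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}]
Proposition \ref{tame-prop} gives $(1)\Rightarrow(2)$, and Proposition \ref{wild-prop} gives $(2)\Rightarrow(1)$.
\end{proof}

\begin{remark}
In Proposition \ref{wild-prop}, the weight $\sigma=3\sigma-2\sigma$ lies in the group generated by $S(U)$. Hence Theorem \ref{main-thm} also holds when saturation is measured in the group generated by the orbit semigroup, rather than in $\ZZ^{Q_0}$.
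\end{remark}

\end{document}
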